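\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\LG}{\mathcal{LG}}
\newcommand{\LGgr}{\mathcal{LG}^{\mathrm{gr}}}
\newcommand{\Bordfr}{\mathrm{Bord}_{2,1,0}^{\mathrm{fr}}}
\newcommand{\Bordor}{\mathrm{Bord}_{2,1,0}^{\mathrm{or}}}
\newcommand{\sta}{\boxempty}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lmt}{\longmapsto}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\ladj}[1]{{}^\dagger\hspace{-1pt}{#1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
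\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that Landau-Ginzburg models extend to the point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carqueville and Montiel Montoya which classifies framed and oriented 2-1-0-extended TQFTs with Landau-Ginzburg targets and identifies their value on the circle with the Jacobi algebra.

The symmetric monoidal structure is inherited from algebras and bimodules, so no coherence axiom has to be checked.
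Adjoints of matrix factorisations are read off from one short exact sequence of Laurent series, without Atiyah classes, the perturbation lemma or local duality.
The argument treats $\Z_2$- and $(\Z_2\times\Q)$-gradings together and works in every characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}

A fully extended topological quantum field theory can be evaluated by cutting manifolds all the way down to points.
The cobordism hypothesis \cite{BD,Lurie} turns the construction of such a theory into a question about a single object of the target.
In dimension two it is a theorem about bicategories \cite{SP,Pstragowski,Hesse}.
An \textsl{extended framed} or \textsl{oriented TQFT} is a symmetric monoidal 2-functor
\be
\Bordfr \lra \B \qquad\text{or}\qquad \Bordor \lra \B \, .
\ee
Framed theories correspond to fully dualisable objects of~$\B$, and oriented theories require in addition a trivialisation of the Serre automorphism.
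The work in any example thus lies in understanding the target.

\medskip

Carqueville and Montiel Montoya \cite{CMM} did this work for the bicategory $\LG$ of Landau-Ginzburg models and its $\Q$-graded version $\LGgr$.
Objects are polynomials $W\in\Bbbk[x_1,\dots,x_n]$ with finite-dimensional Jacobi algebra $\Jac_W$, and 1-morphisms are matrix factorisations.
Their main result has four parts:
\begin{enumerate}[label=(\Roman*),itemsep=2pt]
\item
$\LG$ and $\LGgr$ are symmetric monoidal under the sum of potentials (Theorem~\ref{thm:symmetric} below).
\item
All objects have duals and all 1-morphisms have both adjoints, so every~$W$ determines an extended framed TQFT (Theorem~\ref{thm:adjoints}, Propositions~\ref{prop:duals} and~\ref{prop:framed}).
\item
The Serre automorphism is the shifted unit $I_W[n]$ in $\LG$, and $I_W[n]\{\frac13c(W)\}$ in $\LGgr$, where $c(W)$ is the central charge.
Hence~$W$ determines an oriented theory precisely if this shift is isomorphic to~$I_W$.
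In $\LG$, for $\Jac_W\neq0$, this means that~$n$ is even (Lemma~\ref{lem:Serre}, Proposition~\ref{prop:oriented}).
\item
The circle is sent to the algebra $\Jac_W$, and the cap to the residue trace, up to an invertible element (Theorems~\ref{thm:circle} and~\ref{thm:cap}).
\end{enumerate}

The proof in \cite{CMM} rests on two long arguments.
For~(I), the coherence axioms are verified one by one in the thesis \cite{MM}.
For~(II), the adjunctions are those of Carqueville and Murfet \cite{CM}, who construct units and counits by homological perturbation and prove the zigzag identities with associative Atiyah classes.
Part~(IV) is then computed from the resulting formulas, which have to be matched with the coherent duality data of \cite{Pstragowski}.

\medskip

In the present paper we prove (I)--(IV) without using any result of \cite{CMM,MM,CM}.
Three observations take their place.

Firstly, the Koszul factorisation~$I_W$ is only a free replacement of the bimodule $\Bbbk[x]$ with zero differential.
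Once this bimodule is admitted as a 1-morphism, the symmetric monoidal structure is the usual one on algebras and bimodules.
It passes to $\LG$ by inverting the projection $I_W\to\Bbbk[x]$.
Inverses of unitors, and lifts of maps to~$I_W$, never have to be written down.

Secondly, adjoints can be constructed one variable at a time, from the sequence
\be
0\lra \Bbbk[t] \lra \Bbbk(\!(t^{-1})\!) \lra \Hom_\Bbbk(\Bbbk[t],\Bbbk) \lra 0 \, .
\ee
Since $\Jac_W$ is finite-dimensional, some monic polynomial in $t=x_i$ acts null-homotopically on matrix factorisations.
The same polynomial acts invertibly on the middle term.
Matrix factorisations therefore do not see the middle term, and they identify the outer two up to a shift.
This identification is the adjunction, and the~$n$ shifts add up to the Serre automorphism.

Thirdly, (IV) does not depend on a choice of adjunction data.
The circle is always sent to the endomorphism algebra of the evaluation 1-morphism, and the cap always gives a non-degenerate trace.

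\medskip

Several ingredients have a history.
Non-free factorisations and their localisations are studied in \cite{Positselski,Orlov,BFK}, and the comparison of~$I_W$ with the diagonal is central to \cite{Dyckerhoff,CM}.
Lemma~\ref{lem:finite} is a simple case of the pushforward argument of Dyckerhoff and Murfet \cite{DMpush}.
The closest precedent for our key Lemma~\ref{lem:Laurent} is their derivation of the Kapustin-Li formula \cite{DMKL}.
There, too, a null-homotopy is divided by a function that has been made invertible, but inside a \v{C}ech complex, and this is combined with the perturbation lemma and local duality.
Using Laurent series at infinity for duality on the affine line is an idea we take from Tate \cite{Tate} and from Clausen and Scholze \cite[Lect.\,VIII]{Scholze}.
The passage from two-sided adjoints to Frobenius algebras is standard, see e.\,g.\ \cite{Lauda}.
Our short computations of duals and Serre automorphisms follow those in \cite{CMM}.

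There are also other approaches to parts of the theorem.
It is noted in \cite{CMM} that (I) could be obtained from a double category of Landau-Ginzburg models by the method of \cite{Shulman}; this leaves a shorter list of axioms to verify for~$I_W$, and does not address (II)--(IV).
Counterparts of (II)--(IV) for differential graded categories were proved with derived Morita theory in \cite{Dyckerhoff,Preygel}.

Apart from textbook homological algebra we rely on three general results, each stated where it is used: the symmetric monoidal structure on algebras and bimodules, the 2-dimensional cobordism hypothesis, and the non-degeneracy of the residue pairing.
The last of these serves only to compare the cap with the residue, at the very end.
We do not rederive the closed formulas for coevaluation maps in \cite{CM}, nor the application to the Khovanov-Rozansky construction in \cite{CMM}.

\section{Landau-Ginzburg bicategories}
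\label{sec:LG}

This section proves that every Landau-Ginzburg model is fully dualisable.
We fix definitions in Section~\ref{subsec:def}, obtain the symmetric monoidal structure in Section~\ref{subsec:symmetric}, and construct adjoints and duals in Section~\ref{subsec:duality}.

\subsection[Definition of LG and its graded version]{Definition of $\boldsymbol{\LG}$ and $\boldsymbol{\LGgr}$}
\label{subsec:def}

Let~$\Bbbk$ be any field.
To treat both bicategories together we fix an abelian group~$\Gamma$ and an element $\delta\in\Gamma$, namely
\be
(\Gamma,\delta)=(\Z_2,1) \ \text{ for } \LG \, ,
\qquad
(\Gamma,\delta)=\big(\Z_2\times\Q,(1,1)\big) \ \text{ for } \LGgr \, ,
\ee
and we write~$\cL$ for either of them.
All modules are $\Gamma$-graded, with Koszul signs governed by the $\Z_2$-degree.
Free modules have homogeneous bases, and $\Hom$ denotes the span of homogeneous maps.
The shift $M\sh{g}=\Bbbk\sh{g}\otimes_\Bbbk M$ has components $M\sh{g}_{g'}=M_{g+g'}$; in the notation of the introduction, $\sh{(i,q)}=[i]\{q\}$.
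Variables are even, and in the case of $\LGgr$ they have positive $\Q$-degree.

Let~$A$ be a polynomial ring and let $f\in A$ have degree~$2\delta$.
A \textsl{factorisation} of~$f$ is an $A$-module~$X$, not necessarily free, with an $A$-linear map~$d$ of degree~$\delta$ such that $d^2=f$.
For two factorisations of~$f$, the module $\Hom_A(X,Y)$ is a complex with differential $D\phi=d\phi-(-1)^{|\phi|}\phi d$.
Morphisms in the \textsl{homotopy category} are the elements of
\be
[X,Y]:=H^0\Hom_A(X,Y) \, .
\ee
Tensor products carry the differential $d\otimes1+1\otimes d$.
If~$X$ is free of finite rank, then $X^\vee=\Hom_A(X,A)$ is a factorisation of~$-f$, and $\Hom_A(X,Y)\cong X^\vee\otimes_AY$.

We call a factorisation \textsl{finite} if it is free and is a retract, in the homotopy category, of a free factorisation of finite rank.
Idempotents of finite factorisations split, because the homotopy category of all free factorisations is triangulated with countable sums \cite[Prop.\,3.2]{BN}.

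An \textsl{object} of~$\cL$ is a ring $R_W=\Bbbk[x_1,\dots,x_n]$, $n\geqslant0$, with an element~$W$ of degree~$2\delta$ such that
\be
\Jac_W=R_W/(\partial_1W,\dots,\partial_nW)
\ee
is finite-dimensional.
Such a~$W$ is called a \textsl{potential}.
We set
\be
\omega_W:=\sum_{i=1}^n\big(\delta-|x_i|\big)\in\Gamma \, .
\ee
Thus $\omega_W=n$ in $\LG$, while in $\LGgr$ we have $\omega_W=(n,\frac13c(W))$ by the definition of the central charge.

The \textsl{Hom category} $\cL(W,V)$ is the homotopy category of finite factorisations of $V-W$ over $R_{VW}:=R_V\otimes_\Bbbk R_W$.%
\footnote{In the graded case \cite{CMM} gives two versions, with and without a congruence condition on the degrees of generators. We use the version without it, denoted $\LG^{\mathrm{GR}}$ there, because the condition is not stable under composition. For $W=x^3$ it holds for $\ev_W$ and its left adjoint, but their composite $\Jac_W$ has an element of degree~$\frac23$ where the condition asks for integers. Our results restrict to any locally full subbicategory that is closed under the structures constructed below.}
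\textsl{Horizontal composition} of $X\colon W\to V$ and $Y\colon V\to U$ is $Y\otimes X:=Y\otimes_{R_V}X$.
To see that this is finite we use the following consequence of $\dim\Jac_W<\infty$.

\begin{lemma}
\label{lem:homotopies}
Let~$X$ be a 1-morphism of finite rank whose source or target is $W\in\Bbbk[x_1,\dots,x_n]$.
There are homogeneous monic polynomials $p_i\in\Bbbk[x_i]$ and module endomorphisms~$h_i$ of~$X$, of degree $|p_i|-\delta$, such that
\be
dh_i+h_id=p_i \, .
\ee
\end{lemma}

\begin{proof}
Write~$d$ as a matrix and differentiate the equation for~$d^2$.
This gives $d\,\partial_jd+\partial_jd\,d=\pm\partial_jW$, so every element of the ideal $(\partial_1W,\dots,\partial_nW)$ is null-homotopic.
This ideal is homogeneous, and it contains a monic polynomial in~$x_i$ because the powers of~$x_i$ are linearly dependent in $\Jac_W$.
\end{proof}

\begin{lemma}
\label{lem:finite}
If $X\colon W\to V$ and $Y\colon V\to U$ are finite, then so is $Y\otimes X$.
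\end{lemma}

\begin{proof}
We may assume that both have finite rank.
Let $p_1,\dots,p_m$ be the polynomials of Lemma~\ref{lem:homotopies} for the variables of~$V$.
Put $P_0=Y\otimes X$ and $P_j=P_{j-1}/p_jP_{j-1}$.
All~$P_j$ are free over $A=R_{UW}$, and~$P_m$ has finite rank.
Hence
\be
0\lra P_{j-1}\sh{-|p_j|}\xrightarrow{\;p_j\;}P_{j-1}\lra P_j\lra0
\ee
is split exact as a sequence of $A$-modules, and it stays exact under $\Hom_A(-,P_{j-1})$.
As~$p_j$ is null-homotopic on~$P_{j-1}$, the long exact sequence shows that $[P_j,P_{j-1}]\to[P_{j-1},P_{j-1}]$ is onto.
So~$P_{j-1}$ is a retract of~$P_j$, and~$P_0$ is a retract of~$P_m$.
\end{proof}

The \textsl{unit} $I_W=I_W(x',x)$ is the exterior algebra over $\Bbbk[x',x]$ on generators~$\theta_i$ of degree $|x_i|-\delta$, with
\be
d=\sum_{i=1}^n\big((x_i'-x_i)\,\theta_i^*+w_i\,\theta_i\big) \, .
\ee
Here~$\theta_i^*$ is contraction, and the~$w_i$ are the usual difference quotients of~$W$.
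We only need that $\sum_i(x_i'-x_i)w_i=W(x')-W(x)$, which implies $w_i|_{x'=x}=\partial_iW$.
Setting $\theta=0$ and $x'=x$ defines a closed map
\be
\pi\colon I_W\lra R_W
\ee
to the diagonal bimodule with zero differential.
The \textsl{unitors} are $\lambda_X=\pi\otimes1_X$ and $\rho_X=1_X\otimes\pi$.
That these data form a bicategory will be part of Theorem~\ref{thm:symmetric}.

\subsection{Symmetric monoidal structure}
\label{subsec:symmetric}

Our starting point is the Morita bicategory.
Algebras, bimodules and bimodule maps in $\Gamma$-graded vector spaces form a symmetric monoidal bicategory, with the relative tensor product as composition and with monoidal product $\sta=\otimes_\Bbbk$; see e.\,g.\ \cite{Shulman,HS}.
Its \textsl{structure 1-morphisms} (identities, associators, unitors, braidings and their weak inverses) are \textsl{graphs}.
By this we mean diagonal bimodules twisted by a canonical algebra isomorphism, such as $R\otimes_\Bbbk R'\cong R'\otimes_\Bbbk R$.
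Its \textsl{structure 2-morphisms} are the canonical isomorphisms that rebracket tensor factors, permute them with Koszul signs, and insert or cancel graphs.

We carry this structure over to~$\cL$ in three steps:
\begin{itemize}[leftmargin=2.6em,itemsep=0pt]
\item[(S1)] add differentials,
\item[(S2)] invert weak equivalences,
\item[(S3)] restrict to finite factorisations.
\end{itemize}

\noindent
(S1)
Let $\cM(W,V)$ be the homotopy category of those factorisations of $V-W$ over $R_{VW}$ which are free over~$R_V$ and over~$R_W$ separately.
This condition is preserved by~$\otimes$ and~$\sta$.
On objects we set $W\sta V=(R_W\otimes_\Bbbk R_V,W+V)$, which is a potential since its Jacobi algebra is $\Jac_W\otimes_\Bbbk\Jac_V$.
The unit object is $\I=(\Bbbk,0)$.

The canonical algebra isomorphisms preserve potentials, so their graphs, with $d=0$, are 1-morphisms of~$\cM$.
The structure 2-morphisms commute with the differentials, because these act on tensor products by the Leibniz rule.
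The coherence axioms are equalities of bimodule maps, which we know to hold.
Since~$\otimes$ and~$\sta$ respect homotopies, $\cM$ is a symmetric monoidal bicategory.

\bigskip

\noindent
(S2)
A morphism~$\phi$ between factorisations of $f\in A$ is a \textsl{weak equivalence} if $P\otimes_A\phi$ is a quasi-isomorphism of complexes for every free factorisation~$P$ of~$-f$.
Weak equivalences contain the identities and are closed under composition.

\begin{lemma}
\label{lem:weak}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Weak equivalences in~$\cM$ are closed under~$\otimes$ and~$\sta$.
\item The map $\pi\colon I_W\to R_W$ is a weak equivalence.
\item If~$Q$ is finite, then $\Hom_A(Q,-)$ sends weak equivalences to quasi-isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let~$\phi$ be a weak equivalence in $\cM(W,V)$, let $Y\in\cM(V,U)$, and let~$P$ be a free factorisation of $W-U$.
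Then
\be
P\otimes_{R_{UW}}(1_Y\otimes\phi)\cong(P\otimes_{R_U}Y)\otimes_{R_{VW}}\phi \, .
\ee
The factorisation $P\otimes_{R_U}Y$ of $W-V$ is free, since as a module it is a sum of shifted copies of $R_W\otimes_\Bbbk Y$.
So $1_Y\otimes\phi$ is a weak equivalence, and composition on the other side is symmetric.
For $\phi\sta1_Y$ and $1_Y\sta\phi$, with~$Y$ arbitrary, we absorb~$Y$ into~$P$ in the same way, now tensoring over all variables of~$Y$.
The result is free because~$Y$ is free over~$\Bbbk$.

(ii) As~$\pi$ is onto and~$P$ is free, we must show that $P\otimes_{\Bbbk[x',x]}\ker\pi$ is acyclic.
The only part of its differential which lowers the $\theta$-degree is $\kappa=\sum_i(x_i'-x_i)\theta_i^*$.
This part is exact, because the Koszul complex of the regular sequence $(x_i'-x_i)$ resolves~$R_W$.
Let~$v$ be a cycle whose lowest component~$v_j$ has $\theta$-degree~$j$.
Then $\kappa v_j=0$, so $v_j=\kappa u$ with~$u$ of $\theta$-degree $j+1$, and the cycle $v-du$ lives in $\theta$-degrees greater than~$j$.
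After at most $n+1$ such steps we reach zero.

(iii) If~$Q$ has finite rank, take $P=Q^\vee$. The claim passes to retracts.
\end{proof}

Let $\cD(W,V)$ be the category obtained from $\cM(W,V)$ by formally inverting the weak equivalences.%
\footnote{To avoid questions of size, bound the dimensions of all modules by an infinite cardinal.}
A functor of several variables that preserves weak equivalences descends to the localisations, and so does a natural transformation between two such functors.
By Lemma~\ref{lem:weak}(i) all the structure of~$\cM$ therefore descends to~$\cD$, and the axioms remain true.
Thus~$\cD$ is a symmetric monoidal bicategory in which~$\pi$ is invertible.

\bigskip

\noindent
(S3)
Localisation does not change the morphisms between finite factorisations:

\begin{lemma}
\label{lem:full}
If~$Q$ is finite, the canonical map $\iota\colon[Q,X]\to\Hom_{\cD}(Q,X)$ is bijective for all $X\in\cM(W,V)$.
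\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weak}(iii), $[Q,-]$ is a functor on $\cD(W,V)$, and~$\iota$ is natural on this category.
For $u\colon Q\to X$ in~$\cD$ put $r(u)=[Q,u](1_Q)$.
Then $r\iota$ is the identity by definition, and $\iota r(u)=u\circ\iota(1_Q)=u$ by naturality.
\end{proof}

\begin{theorem}
\label{thm:symmetric}
$\cL$ is a symmetric monoidal bicategory with unit $(\Bbbk,0)$.
Its monoidal product is the sum on potentials and~$\otimes_\Bbbk$ on 1- and 2-morphisms.
Its structure 1-morphisms are units~$I_W$ with relabelled variables.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:full}, the $\cL(W,V)$ are full subcategories of the $\cD(W,V)$.
They are evidently closed under~$\sta$, and they are closed under~$\otimes$ by Lemma~\ref{lem:finite}.
Every structure 1-morphism of~$\cD$ is a graph, hence isomorphic via~$\pi$ to some~$I_W$ with relabelled variables.
Replace each graph by this isomorphic copy, and conjugate the structure 2-morphisms accordingly.
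Conjugation commutes with $\circ$, $\otimes$ and~$\sta$, and the structure 2-morphisms are natural, so the axioms are preserved.
Now all the data lie in~$\cL$.
The identity~$R_W$ has been replaced by~$I_W$, and its unitors by~$\lambda$ and~$\rho$.
\end{proof}

By construction we may compute with 1-morphisms of~$\cL$ inside~$\cD$, where composing with a structure 1-morphism just renames variables.

\begin{remark}
The monoidal product and the structure 1-morphisms are those of \cite{CMM}, and conjugation by~$\pi$ explains the form of the 2-morphisms given there.
For example, a rebracketing isomorphism~$\mathcal A$ turns into $\lambda^{-1}\circ\mathcal A\circ\rho$.
Of the monoidal structure, the arguments below use only the product and the isomorphism classes of the structure 1-morphisms.
They therefore apply equally to the explicit data of \cite{CMM,MM}.
\end{remark}

\subsection{Duality}
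\label{subsec:duality}

\subsubsection{Adjoints for 1-morphisms}

For a module~$Z$ and a variable~$t$, let $Z(\!(t^{-1})\!)$ be the span of the homogeneous series $\sum_{j\leqslant N}z_jt^j$ with $z_j\in Z$.
We write $\res\colon Z(\!(t^{-1})\!)\to Z$ for the coefficient of~$t^{-1}$; this map has degree~$|t|$.
By the geometric series, every homogeneous monic $p\in\Bbbk[t]$ acts invertibly on $Z(\!(t^{-1})\!)$.

\begin{lemma}
\label{lem:Laurent}
Let~$Z$ be a factorisation of $f\in A$ over~$A$, and let~$P$ be a free factorisation of~$f$ over~$A[t]$.
Suppose that $dh+hd=p$ on~$P$, where~$h$ is $A[t]$-linear, $p\in\Bbbk[t]$ is monic, and both are homogeneous.
Then
\be
H^\bullet\Hom_{A[t]}\big(P,Z[t]\big)\lra H^\bullet\Hom_A(P,Z)\, ,
\qquad
\phi\lmt\res\big(p^{-1}\phi h\big)
\ee
is an isomorphism of degree $|t|-\delta$.
\end{lemma}

\begin{proof}
Consider the sequence of complexes
\be
0\to\Hom_{A[t]}\big(P,Z[t]\big)\to\Hom_{A[t]}\big(P,Z(\!(t^{-1})\!)\big)\xrightarrow{\res}\Hom_A(P,Z)\to0\, .
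\ee
If $\{e_a\}$ is an $A[t]$-basis of~$P$, then $\{t^je_a\}_{j\geqslant0}$ is an $A$-basis, and $\res\psi(t^je_a)$ is the coefficient of $t^{-j-1}$ in $\psi(e_a)$.
So $\res\psi$ records exactly the negative powers of~$t$ in the series $\psi(e_a)$, and the sequence is exact.

Every cycle~$\psi$ in the middle complex satisfies
\be
D\big(p^{-1}\psi h\big)=(-1)^{|\psi|}\,p^{-1}\psi\,(dh+hd)=(-1)^{|\psi|}\,\psi\, .
\ee
Hence the middle complex is acyclic, and the connecting homomorphism is bijective.
The same equation for $\psi=\phi$ shows that $\res(p^{-1}\phi h)$ is a cycle which the connecting homomorphism sends to $(-1)^{|\phi|}\phi$.
\end{proof}

Let $X\colon W\to V$ have finite rank, with $R_W=\Bbbk[x_1,\dots,x_n]$, and choose $p_i,h_i$ as in Lemma~\ref{lem:homotopies}.
Let $\gamma\colon X\otimes X^\vee\to R_V[x]$ be the closed map $v\otimes\nu\mapsto(-1)^{|v||\nu|}\nu(v)$.
For any module~$M$ define
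\be
\tau\colon M[x]\lra M\, ,\qquad
m\,x_1^{a_1}\cdots x_n^{a_n}\lmt m\prod_{i=1}^n\res\big(x_i^{a_i}/p_i\big)\, .
\ee
Our adjunction data are:
\begin{itemize}[leftmargin=2.8em,itemsep=0pt]
\item[(A1)] the 1-morphism $X^\dagger:=X^\vee\sh{\omega_W}\colon V\to W$,
\item[(A2)] the bimodule map $\varepsilon:=\tau\circ\gamma\circ(h_n\cdots h_1\otimes1)\colon X\otimes X^\vee\to R_V$.
\end{itemize}
The graded commutator of~$d$ with $h_n\cdots h_1$ is a sum of multiples of the~$p_i$, and~$\tau$ kills such multiples.
Hence~$\varepsilon$ is closed.
It has degree $-\omega_W$, so by Lemma~\ref{lem:full} it defines a 2-morphism $\varepsilon\colon X\otimes X^\dagger\to R_V\cong I_V$ in~$\cL$.

\begin{theorem}
\label{thm:adjoints}
Every 1-morphism $X\colon W\to V$ in~$\cL$ has a right and a left adjoint.
If~$X$ has finite rank, they are
\be
X^\dagger=X^\vee\sh{\omega_W}\qquad\text{and}\qquad\ladj{X}=X^\vee\sh{\omega_V}\, .
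\ee
\end{theorem}

\begin{proof}
Let~$X$ have finite rank.
We claim that for all $Y\in\cL(U,W)$ and $Z\in\cL(U,V)$ the map
\be
\label{eq:bijection}
[Y,X^\dagger\otimes Z]\lra[X\otimes Y,Z]\, ,\qquad
\phi\lmt(\varepsilon\otimes1_Z)\circ(1_X\otimes\phi)
\ee
is bijective.
Put $A=R_{VU}$ and $P=X\otimes Y$.
Then~$P$ is a free factorisation of $V-U\in A$ over $A[x]$, and $h_i\otimes1$ is an $A[x]$-linear null-homotopy of~$p_i$ on it.
Since $X^\vee\otimes Z\cong\Hom_{R_V[x]}(X,Z[x])$, the ordinary tensor-hom adjunction is an isomorphism of complexes
\be
\Hom_{R_{WU}}(Y,X^\vee\otimes Z)\lra\Hom_{A[x]}\big(P,Z[x]\big)\, ,\quad
\phi\lmt(\gamma\otimes1)(1\otimes\phi)\, .
\ee
Now apply Lemma~\ref{lem:Laurent} for $i=n,\dots,1$ in turn, with $t=x_i$, base ring $A[x_1,\dots,x_{i-1}]$ and target $Z[x_1,\dots,x_{i-1}]$.
On cohomology we obtain an isomorphism of degree $-\omega_W$ onto $H^\bullet\Hom_A(P,Z)$, which sends~$\phi$ to
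\be
\tau\,(\gamma\otimes1)(1\otimes\phi)(h_n\cdots h_1\otimes1)=(-1)^{n|\phi|}\,(\varepsilon\otimes1)(1\otimes\phi)\, .
\ee
Restricting to~$\phi$ of degree~$\omega_W$ proves the claim.

It follows formally that~$\varepsilon$ is the counit of an adjunction.
Indeed, suppressing unitors, let $\eta\colon I_W\to X^\dagger\otimes X$ be the preimage of~$1_X$ under~\eqref{eq:bijection}.
Then $(\varepsilon\otimes1)(1\otimes\eta)=1_X$.
By this identity and the interchange law, \eqref{eq:bijection} sends $(1\otimes\varepsilon)(\eta\otimes1)$ to~$\varepsilon$.
It also sends $1_{X^\dagger}$ to~$\varepsilon$, which gives the second zigzag identity.

A general 1-morphism is the image of an idempotent~$q$ on some~$X$ of finite rank.
Its mate~$q^\dagger$, defined by $\varepsilon(1\otimes q^\dagger)=\varepsilon(q\otimes1)$, is an idempotent on~$X^\dagger$.
The bijection~\eqref{eq:bijection} intertwines the actions of~$q^\dagger$ and~$q$, so it restricts to a bijection of the same form for their images.
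Hence the image of~$q^\dagger$ is right adjoint to the image of~$q$.

Finally, a factorisation of $V-W$ can also be read as a 1-morphism $-V\to-W$.
This reverses horizontal composition, so it exchanges left and right adjoints.
As $\omega_{-V}=\omega_V$, the statements about left adjoints follow.
\end{proof}

\subsubsection{Duals for objects}

The duality data for a potential~$W$ are:
\begin{itemize}[leftmargin=2.8em,itemsep=0pt]
\item[(D1)] the object $W^*:=(R_W,-W)$, whose variables we call~$u$,
\item[(D2)] the 1-morphisms $\ev_W:=I_W(u,x)\colon W^*\sta W\to\I$ and $\coev_W:=I_W(x,u)\colon\I\to W\sta W^*$.
\end{itemize}

\begin{proposition}
\label{prop:duals}
The data (D1)--(D2) exhibit~$W^*$ as a dual of~$W$.
\end{proposition}

\begin{proof}
In~$\cD$ the two zigzag composites are
\be
I_W(x',u)\otimes_{\Bbbk[u]}I_W(u,x)
\qquad\text{and}\qquad
I_W(u,x)\otimes_{\Bbbk[x]}I_W(x,u')\, ,
\ee
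where primes mark the target variables.
As factorisations both are $I_W\otimes I_W$.
By Lemma~\ref{lem:weak}, $\pi\otimes\pi$ is a weak equivalence from this to the diagonal, which is the identity of~$W$ and of~$W^*$, respectively.
\end{proof}

An object is \textsl{fully dualisable} if it has a dual whose evaluation and coevaluation admit all iterated left and right adjoints.
Theorem~\ref{thm:adjoints} and Proposition~\ref{prop:duals} give:

\begin{corollary}
\label{cor:fd}
All objects of $\LG$ and $\LGgr$ are fully dualisable.
\end{corollary}

\section{Extended TQFTs with Landau-Ginzburg targets}
\label{sec:TQFT}

We now apply the cobordism hypothesis.
Section~\ref{subsec:framed} classifies framed theories and computes the algebra on the circle.
Section~\ref{subsec:oriented} determines Serre automorphisms, oriented theories and the trace.

\subsection{Framed case}
\label{subsec:framed}

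\begin{theorem}[Framed cobordism hypothesis, {\cite[Thm.\,8.1]{Pstragowski}}]
For a symmetric monoidal bicategory~$\B$, evaluation at the positive point~$+$ is an equivalence from the 2-groupoid of extended framed TQFTs $\Bordfr\to\B$ to the 2-groupoid of fully dualisable objects, equivalences and 2-isomorphisms in~$\B$.
\end{theorem}

Together with Corollary~\ref{cor:fd} this yields:

\begin{proposition}
\label{prop:framed}
Extended framed TQFTs with values in~$\cL$ are classified by the maximal sub-2-groupoid of~$\cL$.
In particular, every potential~$W$ determines such a theory~$\zz$ with $\zz(+)=W$.
\end{proposition}

To evaluate~$\zz$ on the circle we need the following well-known computation, cf.\ \cite{Dyckerhoff}.

\begin{lemma}
\label{lem:End}
The map $r\mapsto r\cdot1_{I_W}$ induces an isomorphism of $\Gamma$-graded algebras $\Jac_W\cong H^\bullet\End(I_W)$.
\end{lemma}

\begin{proof}
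By Lemma~\ref{lem:weak}, composition with~$\pi$ is a quasi-isomorphism from $\End(I_W)$ to $\Hom_{\Bbbk[x',x]}(I_W,R_W)$.
On~$R_W$ the element $x_i'-x_i$ acts as zero and~$w_i$ acts as~$\partial_iW$.
So the latter complex is the Koszul complex of $\partial_1W,\dots,\partial_nW$, with $R_W\cdot\pi$ in homological degree zero.
At each maximal ideal containing them, the~$\partial_iW$ are a system of parameters of a regular local ring, hence a regular sequence.
At all other maximal ideals the Koszul complex is exact.
Its cohomology is therefore $\Jac_W\cdot\pi$.
\end{proof}

Taking cohomology identifies $\cL(\I,\I)$ with finite-dimensional $\Gamma$-graded vector spaces.
Let $\ev_+\colon-\sqcup+\to\emptyset$ be the evaluation in $\Bordfr$.
As in \cite{CMM} we consider the framed circle $S_0^1=\ev_+\otimes\ladj{\ev_+}$.
The \textsl{cup} is the unit of the adjunction $\ladj{\ev_+}\dashv\ev_+$.
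The \textsl{pair-of-pants} is its counit, applied to the middle two factors of $S^1_0\otimes S^1_0$.

\begin{theorem}
\label{thm:circle}
Let~$\zz$ be any extended framed TQFT in~$\cL$ with $\zz(+)=W$.
Then $\zz(S_0^1)$, with product $\zz(\text{pair-of-pants})$ and unit $\zz(\text{cup})$, is isomorphic to $\Jac_W$ as a $\Gamma$-graded algebra.
\end{theorem}

\begin{proof}
Put $e=\zz(\ev_+)$ and $C=\zz(S_0^1)$.
Since 2-functors preserve adjunctions, $C=e\otimes\ladj{e}$ for some adjunction $\ladj{e}\dashv e$ with unit $\zz(\text{cup})$ and counit~$\beta$, and the product is $\mu=1\otimes\beta\otimes1$.
The map $\alpha=1_e\otimes\beta\colon C\otimes e\to e$ is an associative and unital action, by the interchange law and a zigzag identity.
It thus defines an algebra map
\be
C\lra H^\bullet\End(e)\, ,\qquad v\lmt\alpha\circ(v\otimes1_e)\, .
\ee
In degree~$g$ this is the adjunction bijection $[M,e\otimes\ladj{e}]\cong[M\otimes e,e]$ for $M=\Bbbk\sh{-g}$, so it is an isomorphism.

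As~$\zz$ is monoidal, $e$ is the evaluation of a duality for~$W$.
By uniqueness of duals, $e\cong\ev_W\otimes F$ for an equivalence~$F$.
Composing with~$F$ does not change graded endomorphism algebras, and the factorisation underlying $\ev_W$ is~$I_W$.
Hence $C\cong H^\bullet\End(I_W)\cong\Jac_W$ by Lemma~\ref{lem:End}.
\end{proof}

\subsection{Oriented case}
\label{subsec:oriented}

Let~$W$ be a fully dualisable object of a symmetric monoidal bicategory with braiding~$b$, and put $\tev_W=\ev_W\otimes b_{W,W^*}$.
Omitting associators and unitors, the \textsl{Serre automorphism} of~$W$ is
\be
\label{eq:Serre}
S_W=(1_W\sta\tev_W)\otimes(b_{W,W}\sta1_{W^*})\otimes(1_W\sta\tev_W^\dagger)\, .
\ee

\begin{theorem}[Oriented cobordism hypothesis, {\cite[Cor.\,5.9]{Hesse}}]
\label{thm:CHor}
For a symmetric monoidal bicategory~$\B$, evaluation at~$+$ is an equivalence from the 2-groupoid of extended oriented TQFTs $\Bordor\to\B$ to the 2-groupoid of pairs $(W,\sigma)$, where $W\in\B$ is fully dualisable and $\sigma\colon S_W\to1_W$ is a 2-isomorphism.
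Morphisms of pairs are equivalences compatible with the trivialisations, and 2-isomorphisms between these.
\end{theorem}

\begin{lemma}
\label{lem:Serre}
For every $W\in\cL$ we have $S_W\cong I_W\sh{\omega_W}$.
\end{lemma}

\begin{proof}
We compute in~$\cD$, writing~$x$ and~$x'$ for the source and target variables of~$S_W$.
The braiding in~\eqref{eq:Serre} attaches~$x$ to $\tev_W$ and~$x'$ to $\tev_W^\dagger$.
Since $\omega_{W\sta W^*}=2\omega_W$, Theorem~\ref{thm:adjoints} gives
\be
S_W\cong I_W(u,x')^\vee\sh{2\omega_W}\otimes_{\Bbbk[u]}I_W(u,x)\cong\big(I_W^\dagger\otimes I_W\big)\sh{\omega_W}\, .
\ee
An identity 1-morphism is its own adjoint, so $I_W^\dagger\otimes I_W\cong I_W$.
\end{proof}

\begin{proposition}
\label{prop:oriented}
Extended oriented TQFTs with values in~$\cL$ are classified by potentials~$W$ together with an isomorphism $I_W\sh{\omega_W}\cong I_W$.
If $\Jac_W\neq0$, such an isomorphism exists if and only if $\omega_W=0$.
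In $\LG$ this says that~$n$ is even; in $\LGgr$ it says that~$n$ is even and $c(W)=0$.
\end{proposition}

\begin{proof}
The first statement combines Theorem~\ref{thm:CHor}, Corollary~\ref{cor:fd} and Lemma~\ref{lem:Serre}.
If $I_W\sh{\omega_W}\cong I_W$, then $\Jac_W\sh{\omega_W}\cong\Jac_W$ as graded vector spaces by Lemma~\ref{lem:End}.
A nonzero finite-dimensional space of even parity is not isomorphic to any nontrivial shift of itself, so $\omega_W=0$.
The converse is clear.
\end{proof}

\begin{remark}
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item
If $\Jac_W=0$, as for $W=x$, then $I_W\cong0$ and~$S_W$ is trivialisable for every~$n$.
This case is tacitly excluded from the parity criterion in \cite{CMM}.
\item
In $\LGgr$ the criterion reads $I_W\cong I_W[n-2]\{\frac13c(W)\}$, which is the condition derived in \cite{CMM}.
It is also phrased there as an isomorphism of endofunctors of $\LGgr(0,W)$, and this has to be understood as an isomorphism of the 1-morphisms inducing them.
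Indeed, for $W=x^2$ over~$\mathbb C$ that category is semisimple and~$[1]$ fixes its simple objects, although $I_W[1]\ncong I_W$.
\item
The Calabi-Yau condition on the weighted projective hypersurface $\{W=0\}$ is that the $\Q$-degrees of the variables add up to~2.
Then $\omega_W=(n-2)\delta$, so $S_W\cong\Sigma^{n-2}I_W$ for the suspension $\Sigma=\sh{\delta}$.
Hence~$S_W$ becomes trivial in the orbit categories of~$\Sigma$ considered in \cite{CMM}.
\end{enumerate}
\end{remark}

It remains to evaluate the \textsl{cap}, which is the counit of $\ev_+\dashv\ev_+^\dagger$.
We compare it with the residue trace
\be
\langle r\rangle_W=\Res\left[\frac{r\,\mathrm{d}x}{\partial_1W,\dots,\partial_nW}\right] .
\ee
This is a linear form on $\Jac_W$ of degree $\sum_i(|x_i|-|\partial_iW|)=-2\omega_W$.
It is classical that the pairing $(r,r')\mapsto\langle rr'\rangle_W$ is non-degenerate \cite{SS,Kunz}.

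Let~$\zz$ and $e\cong\ev_W\otimes F$ be as in the proof of Theorem~\ref{thm:circle}.
Both adjoints of the equivalence~$F$ are its inverse, so Theorem~\ref{thm:adjoints} provides an isomorphism $e^\dagger\cong\ladj{e}\sh{2\omega_W}$.
Any such isomorphism turns $\zz(\text{cap})\colon e\otimes e^\dagger\to\Bbbk$ into a linear form~$T$ of degree $-2\omega_W$ on $\zz(S^1_0)\cong\Jac_W$.

\begin{theorem}
\label{thm:cap}
There is a unique $\zeta\in\Jac_W$ with $T=\langle\zeta\,\cdot\,\rangle_W$.
It is invertible, and in the case of $\LGgr$ it is a scalar.
Thus circle, pair-of-pants, cup and cap are sent to the commutative Frobenius algebra $(\Jac_W,\langle\zeta\,\cdot\,\rangle_W)$.
The same holds for every extended oriented TQFT with $\zz(+)=W$.
\end{theorem}

\begin{proof}
Composing $\ladj{e}\dashv e$ with $e\dashv e^\dagger$ gives an adjunction $e\otimes\ladj{e}\dashv e\otimes e^\dagger$ with counit
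\be
e\otimes\ladj{e}\otimes e\otimes e^\dagger\xrightarrow{\;1\otimes\beta\otimes1\;}e\otimes e^\dagger\xrightarrow{\;\zz(\text{cap})\;}\Bbbk\, .
\ee
Under our identifications this map is $T\circ\mu$.
An adjunction in $\cL(\I,\I)$ is a duality of vector spaces, so $T\circ\mu$ is non-degenerate.

Since the residue pairing is non-degenerate as well, $T=\langle\zeta\,\cdot\,\rangle_W$ for a unique~$\zeta$.
Any element annihilated by~$\zeta$ lies in the kernel of the pairing $T\circ\mu$, so multiplication by~$\zeta$ is injective and~$\zeta$ is invertible.
Both traces have the same degree, hence~$\zeta$ has degree zero, which in the $\Q$-graded case makes it a scalar.

This proof and that of Theorem~\ref{thm:circle} use only that $\ev_+$ is an evaluation with both adjoints.
That is also true in $\Bordor$, where both adjoints are the opposite elbow, and the adjunction maps are cup, cap and saddles \cite[Ch.\,3]{SP}.
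\end{proof}

\end{document}
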